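\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{thm}[Def]{Theorem}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{rem}[Def]{Remark}
\newtheorem{con}[Def]{Conjecture}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{\bf Which Toeplitz tuples are jointly hyponormal\,?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all jointly hyponormal tuples of Toeplitz operators with bounded scalar symbols on the Hardy space of the circle. The main point is that the co-analytic parts of the symbols must be proportional. This was known for trigonometric polynomials and for some other special classes. The theorem is proved for block Toeplitz tuples, with constant normal matrices as the factors of proportionality, under a singularity condition on one symbol which every non-analytic scalar symbol satisfies. We show that this condition cannot be omitted for matrix symbols. Finally, we compute the rank of the self-commutator, and prove a conjecture of Curto, Hwang and Lee on hyponormal block Toeplitz operators with finite rank self-commutator.
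\end{abstract}

\section{Introduction}

\noindent
Joint hyponormality is the several-variable positivity condition that underlies the Bram--Halmos test for subnormality. For one Toeplitz operator, hyponormality can be read off from the symbol by a theorem of C. Cowen. For two or more, a description in terms of the symbols has been developed over three decades, one class of symbols at a time. This paper gives the description for all bounded scalar symbols. Our main result says that in a jointly hyponormal Toeplitz tuple the co-analytic parts of the symbols are multiples of a single function, and that the remaining requirement is one interpolation problem of Cowen's type. It also covers block Toeplitz tuples in which one symbol is ``singular in every direction.''

The same description leads to a formula for the rank of the self-commutator. For a single block Toeplitz operator this formula needs no singularity condition, and it proves the matrix version of the Nakazi--Takahashi theorem conjectured in \cite{CHL2}.

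We begin by fixing notation and collecting the facts that we use. The {\it self-commutator} of a tuple $\mathbf T=(T_1,\dots,T_d)$ of bounded operators is the operator matrix
$$
[\mathbf T^*,\mathbf T]:=\bigl([T_j^*,T_i]\bigr)_{i,j=1}^d,
$$
and $\mathbf T$ is {\it (jointly) hyponormal} if $[\mathbf T^*,\mathbf T]\ge0$ (\cite{At}, \cite{CMX}). The $T_j$ are not required to commute. Any tuple of linear combinations of the entries of a hyponormal tuple is again hyponormal.

Let $\mathbb D$ be the open unit disk and $\mathbb T$ its boundary. Let $M_{p\times q}$ be the space of complex $p\times q$ matrices, and $M_n:=M_{n\times n}$. For $\Phi\in L^\infty_{M_{p\times q}}(\mathbb T)$, the Toeplitz and Hankel operators from $H^2_{\mathbb C^q}$ to $H^2_{\mathbb C^p}$ are
$$
T_\Phi x:=P(\Phi x),\qquad H_\Phi x:=J(I-P)(\Phi x).
$$
Here $P$ is the orthogonal projection of $L^2$ onto $H^2$, and $(Jf)(z):=\overline zf(\overline z)$. Put $\widetilde\Phi(z):=\Phi(\overline z)^*$, and let $S$ be multiplication by $z$. For matrices of compatible sizes,
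\begin{align}
&T_{\Phi\Psi}-T_\Phi T_\Psi=H_{\Phi^*}^*H_\Psi,\qquad H_\Phi^*=H_{\widetilde\Phi},\qquad H_\Phi S=S^*H_\Phi,\label{basic1}\\
&H_{K\Phi}=T_{\widetilde K}^*H_\Phi\qquad(K\hbox{ bounded and analytic}).\label{basic2}
\end{align}
Throughout the paper,
$$
\Phi\equiv\Psi\quad\hbox{means that all entries of $\Phi-\Psi$ belong to $H^\infty$.}
$$
Equivalently, $H_\Phi=H_\Psi$. Such a congruence may be multiplied on either side by a bounded analytic matrix. A symbol is of {\it bounded type} if its entries are quotients of $H^\infty$ functions. An inner function $\theta$ {\it divides} an analytic matrix if all entries of that matrix lie in $\theta H^\infty$. For a square inner matrix function $\Theta$ we put $\mathcal H_\Theta:=H^2_{\mathbb C^n}\ominus\Theta H^2_{\mathbb C^n}$.

\bigskip
\noindent
{\bf Cowen's Theorem} (\cite{Co}, \cite{NT} for $n=1$; \cite{GHR} in general). {\it For $\Phi\in L^\infty_{M_n}$ put
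$$
\mathcal E(\Phi):=\{K\in H^\infty_{M_n}:\ \|K\|_\infty\le1,\ \Phi\equiv K\Phi^*\}.
$$
The operator $T_\Phi$ is hyponormal if and only if $\Phi$ is normal almost everywhere and $\mathcal E(\Phi)\neq\emptyset$.}
\bigskip

Behind this theorem is a known majorization principle (cf. \cite{Gu1}, \cite{GHR}). We need it for rectangular symbols, so we include the usual proof.

\begin{lem}\label{lift}
Let $F\in L^\infty_{M_{p\times m}}$ and $G\in L^\infty_{M_{q\times m}}$. Then $H_F^*H_F\le H_G^*H_G$ if and only if $F\equiv KG$ for some $K\in H^\infty_{M_{p\times q}}$ with $\|K\|_\infty\le1$. For such a $K$,
\begin{equation}\label{defect}
H_G^*H_G-H_F^*H_F=H_G^*\bigl(I-T_{\widetilde K}T_{\widetilde K}^*\bigr)H_G.
\end{equation}
\end{lem}

\begin{proof}
If $K$ exists, (\ref{basic2}) gives (\ref{defect}) and hence the inequality. Conversely, the inequality makes $H_Gx\mapsto H_Fx$ a contraction on the $S^*$-invariant subspace $\hbox{cl}\,\ran H_G$. By (\ref{basic1}) it intertwines the backward shifts. By the commutant lifting theorem \cite{FF} it extends to a contraction from $H^2_{\mathbb C^q}$ to $H^2_{\mathbb C^p}$ with the same intertwining property. Such a contraction equals $T_{\widetilde K}^*$ with $K$ analytic and $\|K\|_\infty\le1$. Thus $H_F=H_{KG}$.
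\end{proof}

Section 2 reviews the problem and the earlier results. Section 3 contains the main theorem, its scalar form, and an example showing the need for its hypothesis. Section 4 deals with self-commutators of finite rank.

\section{Toeplitz pairs and the Curto--Lee theorem}

\noindent
D. Farenick and R. McEachin \cite{FM} showed that an operator which forms a hyponormal pair with the unilateral shift is a Toeplitz operator. This led to the following problem, which is the subject of the memoir \cite{CuL}:
$$
\hbox{For which }\phi,\psi\in L^\infty\hbox{ is the pair }(T_\phi,T_\psi)\hbox{ hyponormal\,?}
$$
R. Curto and W.Y. Lee solved it for trigonometric polynomials. The core of their solution is a rigidity statement.

\bigskip
\noindent
{\bf The Curto--Lee Theorem} (\cite{CuL}). {\it Let $\phi,\psi$ be trigonometric polynomials with $\phi\notin H^\infty$. If $(T_\phi,T_\psi)$ is hyponormal, then}
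\begin{equation}\label{rigid}
\psi-\beta\phi\in H^\infty\quad\hbox{\it for some }\beta\in\mathbb C.
\end{equation}

\medskip
C. Gu \cite{Gu2} characterized hyponormal pairs under various weaker assumptions, for instance when $\phi$ is analytic, when $\phi$ is a trigonometric polynomial, or when $\phi-\psi$ is analytic. I.S. Hwang and W.Y. Lee \cite{HL} extended (\ref{rigid}) to rational symbols, subject to a constraint (see \cite[Chapter 1]{CHL3}).

The closest earlier work is \cite[Chapter 9]{CHL3}, where Curto, Hwang and Lee study pairs with matrix symbols of bounded type. Their argument assumes that the two co-analytic parts have a common ``tensored-scalar'' pole and that certain inner factors commute. For matrix trigonometric polynomials they obtain the analogue of (\ref{rigid}) under invertibility and commutativity assumptions on the Fourier coefficients. To our knowledge, the following question has remained open:
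$$
\hbox{Does (\ref{rigid}) hold for every hyponormal Toeplitz pair with }\phi\notin H^\infty\,?
$$
The source of the difficulty is visible in the standard formula for the self-commutator (cf. \cite{CuL}, \cite{Gu2}, \cite{CHL3}).

\begin{lem}\label{form}
Let $\Phi_1,\dots,\Phi_d\in L^\infty_{M_n}$ and $\mathbf T=(T_{\Phi_1},\dots,T_{\Phi_d})$. If $\mathbf T$ is hyponormal, then the $\Phi_j$ are commuting normal matrices almost everywhere. Whenever they are, we have, for $x=(x_1,\dots,x_d)$,
\begin{equation}\label{Q}
\bigl\langle[\mathbf T^*,\mathbf T]x,x\bigr\rangle=\Bigl\|\sum_jH_{\Phi_j^*}x_j\Bigr\|^2-\mathcal C(x),
\qquad
\mathcal C(x):=\sum_{i,j}\langle H_{\Phi_i}x_j,H_{\Phi_j}x_i\rangle.
\end{equation}
\end{lem}

\begin{proof}
By Cowen's Theorem each linear combination $\sum c_j\Phi_j$ is normal almost everywhere. Polarization gives $[\Phi_j^*,\Phi_i]=0$, and Fuglede's theorem then gives $[\Phi_j,\Phi_i]=0$. When these relations hold, (\ref{basic1}) yields
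$[T_{\Phi_j}^*,T_{\Phi_i}]=H_{\Phi_i^*}^*H_{\Phi_j^*}-H_{\Phi_j}^*H_{\Phi_i}$, which is (\ref{Q}).
\end{proof}

The indices in $\mathcal C$ are crossed, so $\mathcal C$ need not be a positive form. We will see that it is positive for every hyponormal tuple with scalar symbols. For a rational symbol one can test (\ref{Q}) at the poles. A general symbol has no poles at which to test.

Our singularity condition is modeled on the coprime hypothesis in the matrix version of Abrahamse's theorem by Curto, Hwang and Lee \cite[Theorem 3.5]{CHL1}, and our argument resembles their proof in outline. There a coprime factorization with a scalar inner function forces the contraction $K\in\mathcal E(\Phi)$ to be extremal, and an outer function then shows that $K$ is constant. We work with a larger contraction attached to the pair. Their hypothesis that the kernel of the self-commutator is invariant is not available here. We replace it by a count of rows, which also removes any need for bounded type. The result is an affirmative answer to the question above (Theorem \ref{main} and Corollary \ref{scalar}).

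\section{Cowen's Theorem for Toeplitz tuples}

\noindent
We first state the condition that will be imposed on one of the symbols.

\begin{Def}
Let $\theta$ be a nonconstant scalar inner function. A symbol $\Phi\in L^\infty_{M_n}$ is {\it $\theta$-singular} if $\theta$ divides every row $r\in H^\infty_{M_{1\times n}}$ such that $r\Phi\equiv0$. We call $\Phi$ {\it fully singular} if it is $\theta$-singular for some such $\theta$.
\end{Def}

Since a nonconstant inner function divides no nonzero constant, a fully singular $\Phi$ satisfies
\begin{equation}\label{const}
r\Phi\equiv0\hbox{ with $r$ a constant row}\quad\Longrightarrow\quad r=0.
\end{equation}

The main theorem rests on four lemmas. Call a row or column over $H^\infty$ {\it primitive} if it is nonzero and no nonconstant inner function divides it.

\begin{lem}\label{prim}
(a) If $L\in H^\infty_{M_{p\times q}}$ and $p>q$, then $rL=0$ for some primitive row $r$.

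(b) If $r$ is primitive, $f\in H^\infty$, and an inner function $\theta$ divides $fr$, then $\theta$ divides $f$.
\end{lem}

\begin{proof}
(a) Solve $rL=0$ nontrivially over the field of fractions of $H^\infty$. Clear denominators, and divide by the greatest common inner divisor of the entries.

(b) By Beurling's theorem the subspaces $r_jH^2$ span a dense subspace of $H^2$. Since $fr_jH^2\subseteq\theta H^2$ for every $j$, we get $fH^2\subseteq\theta H^2$.
\end{proof}

\begin{lem}\label{cases}
A symbol $\Phi\in L^\infty_{M_n}$ is fully singular in each of the following cases, where $\theta$ denotes a nonconstant inner function.
\medskip

(a) $n=1$ and $\Phi\notin H^\infty$.

(b) $\ker H_\Phi^*\subseteq\widetilde\theta H^2_{\mathbb C^n}$; for example, $H_\Phi$ has dense range.

(c) $\Phi$ is of bounded type and $\ker H_\Phi\subseteq\theta H^2_{\mathbb C^n}$.

(d) $\Phi$ is rational and has a pole in $\mathbb D$ whose leading Laurent coefficient is invertible.
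\end{lem}

\begin{proof}
Let $r$ be a bounded analytic row with $r\Phi\equiv0$.

(a) Here $r\in\ker H_\Phi$. This is a proper shift-invariant subspace, so it is $\{0\}$ or $\theta H^2$ with $\theta$ nonconstant.

(b) We have $\widetilde\Phi\,\widetilde r\equiv0$, so $\widetilde r\in\ker H_\Phi^*$ by (\ref{basic1}). Hence $\theta$ divides $r$.

(c) Fix $j$, and choose $0\ne h\in H^\infty$ with $h\Phi$ analytic. By the transpose of Lemma \ref{prim}(a), some primitive column $x$ is annihilated by all rows of $h\Phi$ except possibly the $j$-th. Thus $\Phi x=fe_j$ with $f\in L^\infty$, and $r_jf=(r\Phi)x\in H^\infty$. So $r_jx\in\ker H_\Phi$. By Lemma \ref{prim}(b), $\theta$ divides $r_j$.

(d) If $\alpha$ is the pole, then $r(\alpha)$ annihilates the leading coefficient. So $r(\alpha)=0$, and we take the Blaschke factor at $\alpha$ for $\theta$.
\end{proof}

Case (b) includes the left coprime hypothesis of \cite{CHL1} on a nonzero co-analytic part. Case (c) is the tensored-scalar singularity of \cite{CHL3}.

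\begin{lem}\label{transfer}
Let $\Omega,A\in L^\infty_{M_N}$ and $L\in H^\infty_{M_N}$ satisfy $\Omega\equiv LA$. If $\Omega$ is $\theta$-singular, then so is $A$.
\end{lem}

\begin{proof}
Let $s$ be a bounded analytic row with $sA\equiv0$. Adjoin $s$ to $L$ as an extra row. Lemma \ref{prim}(a) gives a primitive row $(r,\rho)$, with $\rho$ scalar, such that $rL+\rho s=0$. Then
$$
r\Omega\equiv rLA=-\rho\,sA\equiv0,
$$
so $\theta$ divides $r$. It therefore divides $\rho s=-rL$ too. Hence $\theta$ divides $s_j\,(r,\rho)$ for each entry $s_j$ of $s$. By Lemma \ref{prim}(b), $\theta$ divides $s_j$.
\end{proof}

The last lemma is an outer function argument. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm of a matrix.

\begin{lem}\label{proj}
Let $\Pi\in H^\infty_{M_{2n}}$ satisfy
$$
\tr\Pi(w)=n\quad\hbox{and}\quad\|\Pi(w)\|_2^2\le n\qquad(w\in\mathbb D).
$$
Suppose that a nonconstant inner function $\theta$ divides all minors of $\Pi$ of order $n+1$. Then $\Pi$ is a constant orthogonal projection of rank $n$.
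\end{lem}

\begin{proof}
Put $f:=n-\tr(\Pi^2)\in H^\infty$. On $\mathbb D$ we have
\begin{equation}\label{ref}
2\re f\ \ge\ 2\|\Pi\|_2^2-2\re\tr(\Pi^2)\ =\ \|\Pi-\Pi^*\|_2^2\ \ge\ 0.
\end{equation}
An analytic function with nonnegative real part is either outer or identically zero \cite[Chapter II]{Ga}. We show that $f$ is not outer.

Fix $w\in\mathbb D$. List the eigenvalues of $\Pi(w)$ so that $|\lambda_1|\ge\dots\ge|\lambda_{2n}|$, and put $\delta:=|\lambda_{n+1}|$. Schur's inequality gives $\sum|\lambda_j|^2\le\|\Pi(w)\|_2^2\le n$, so $\delta\le1$. The product $\lambda_1\cdots\lambda_{n+1}$ is an eigenvalue of the exterior power $\bigwedge^{n+1}\Pi(w)$, whose entries are the minors of order $n+1$. Hence
\begin{equation}\label{delta}
\delta^{\,n+1}\le C|\theta(w)|,
\end{equation}
where $C$ does not depend on $w$. Since $\sum\lambda_j=n$, the number $\tau:=\sum_{j>n}\lambda_j$ equals $\sum_{j\le n}(1-\lambda_j)$, and $|\tau|\le n\delta$. Consequently
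\begin{equation}\label{near}
\sum_{j\le n}|1-\lambda_j|^2=n-2(n-\re\tau)+\sum_{j\le n}|\lambda_j|^2\le2\re\tau\le2n\delta.
\end{equation}
Moreover,
$$
f(w)=\sum_j\lambda_j(1-\lambda_j)=2\tau-\sum_{j\le n}(1-\lambda_j)^2-\sum_{j>n}\lambda_j^2,
$$
so $|f(w)|\le5n\delta$. By (\ref{delta}), $f^{n+1}/\theta$ is a bounded analytic function on $\mathbb D$. Thus $\theta$ divides $f^{n+1}$, and $f$ is not outer.

It follows that $f=0$. By (\ref{ref}) the analytic function $\Pi$ has self-adjoint values, so it is constant. Since $\inf_{\mathbb D}|\theta|=0$, (\ref{delta}) gives $\delta=0$. Then (\ref{near}) gives $\lambda_1=\dots=\lambda_n=1$, and the other eigenvalues are $0$.
\end{proof}

We can now state the main theorem.

\begin{thm}\label{main}({\bf Cowen's Theorem for Toeplitz Tuples})
Let $\Phi_1,\dots,\Phi_d\in L^\infty_{M_n}$, and suppose that $\Phi_1$ is fully singular. Then $\mathbf T=(T_{\Phi_1},\dots,T_{\Phi_d})$ is hyponormal if and only if the following three conditions hold.
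\medskip

(i) $\Phi_1,\dots,\Phi_d$ are commuting normal matrices almost everywhere on $\mathbb T$.

(ii) There are commuting normal constant matrices $\Lambda_1=I,\Lambda_2,\dots,\Lambda_d$ such that
$$
\Phi_j-\Lambda_j\Phi_1\in H^\infty_{M_n}\qquad(1\le j\le d).
$$

(iii) There is $K\in H^\infty_{M_n}$ with $\|K\|_\infty\le1$ such that
$$
\Lambda_j^*\Phi_1-K\Phi_j^*\in H^\infty_{M_n}\qquad(1\le j\le d).
$$
The matrices $\Lambda_j$ are uniquely determined.
\end{thm}

\begin{rem}
The symbols need not be of bounded type, and nothing is assumed about $\Phi_2,\dots,\Phi_d$. By a linear change of the tuple, the theorem applies whenever some linear combination of the symbols is fully singular. The substance of the theorem is the necessity of (ii). For scalar symbols already known to have proportional co-analytic parts, criteria equivalent to (iii) go back to \cite{CuL} and \cite{Gu2}.
\end{rem}

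\begin{proof}[Proof of Theorem \ref{main}]
The proof has five steps. In the first four, $(T_\Phi,T_\Psi)$ is a hyponormal pair with $\Phi$ $\theta$-singular, and we prove that
\begin{equation}\label{goal}
\Psi\equiv\Lambda\Phi\quad\hbox{for some constant normal matrix }\Lambda.
\end{equation}

\medskip
STEP 1: {\it A contraction attached to the pair.}
For $d=2$ the form $\mathcal C$ of Lemma \ref{form} is
$$
\mathcal C(x,y)=\|H_\Phi x\|^2+\|H_\Psi y\|^2+\tfrac12\|H_\Psi x+H_\Phi y\|^2-\tfrac12\|H_\Phi y-H_\Psi x\|^2.
$$
Put
$$
G:=\begin{bmatrix}\Phi^*&\Psi^*\end{bmatrix},\qquad
E:=\begin{bmatrix}-\Psi&\Phi\end{bmatrix},\qquad
Y:=\begin{bmatrix}\Phi&0\\0&\Psi\\ \Psi/\sqrt2&\Phi/\sqrt2\end{bmatrix}.
$$
By (\ref{Q}), hyponormality gives $H_Y^*H_Y\le H_G^*H_G+\frac12H_E^*H_E$. Apply Lemma \ref{lift} to $Y$ and $\left[\begin{smallmatrix}G\\E/\sqrt2\end{smallmatrix}\right]$. We obtain $a,b\in H^\infty_{M_{3n\times n}}$ such that
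\begin{equation}\label{ab}
\bigl\|\begin{bmatrix}a&b\end{bmatrix}\bigr\|_\infty\le1
\qquad\hbox{and}\qquad
Y\equiv aG+\tfrac1{\sqrt2}\,bE.
\end{equation}
Denote the $n\times n$ blocks of $a$ and $b$, from top to bottom, by $a_1,a_2,a_3$ and $b_1,b_2,b_3$. The three block rows of (\ref{ab}) read
$$
[\,\Phi\ \ 0\,]\equiv a_1G+\tfrac{1}{\sqrt2}b_1E,\qquad
[\,0\ \ \Psi\,]\equiv a_2G+\tfrac{1}{\sqrt2}b_2E,\qquad
[\,\Psi\ \ \Phi\,]\equiv\sqrt2\,a_3G+b_3E.
$$
Adding $E$ to the last congruence, or subtracting it, gives
$$
[\,0\ \ \Phi\,]\equiv\tfrac{1}{\sqrt2}a_3G+\tfrac12(b_3+I)E,\qquad
[\,\Psi\ \ 0\,]\equiv\tfrac{1}{\sqrt2}a_3G+\tfrac12(b_3-I)E.
$$
Set $X:=\left[\begin{smallmatrix}\Phi\\ \Psi\end{smallmatrix}\right]$, of size $2n\times n$, and $A:=\left[\begin{smallmatrix}G\\E\end{smallmatrix}\right]$, of size $2n\times2n$. The congruences combine to
\begin{equation}\label{L}
[\,0\ \ X\,]\equiv L_1A,\qquad[\,-X\ \ 0\,]\equiv L_2A,
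\end{equation}
where
$$
L_1:=\begin{bmatrix}a_3/\sqrt2&(I+b_3)/2\\a_2&b_2/\sqrt2\end{bmatrix},\qquad
L_2:=\begin{bmatrix}-a_1&-b_1/\sqrt2\\-a_3/\sqrt2&(I-b_3)/2\end{bmatrix}.
$$
Let $\Pi$ be formed from the second block columns of $L_1$ and $L_2$:
$$
\Pi:=\begin{bmatrix}(I+b_3)/2&-b_1/\sqrt2\\b_2/\sqrt2&(I-b_3)/2\end{bmatrix}.
$$
Since $b$ is a contraction at each point of $\mathbb D$, we have there
\begin{equation}\label{trace}
\tr\Pi=n,\qquad\|\Pi\|_2^2=\tfrac n2+\tfrac12\tr(b^*b)\le n.
\end{equation}

\medskip
STEP 2: {\it $A$ is $\theta$-singular.}
Let $L\in H^\infty_{M_{2n}}$ consist of the first $n$ rows of $L_1$ followed by the first $n$ rows of $L_2$. By (\ref{L}),
$$
\begin{bmatrix}0&\Phi\\-\Phi&0\end{bmatrix}\equiv LA.
$$
The left side is $\theta$-singular because $\Phi$ is. Now apply Lemma \ref{transfer}.

\medskip
STEP 3: {\it $\theta$ divides all minors of $\Pi$ of order $n+1$.}
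Fix a set $\sigma$ of $n+1$ row indices. A superscript $\sigma$ will mean that only those rows are kept. Together, $L_1^\sigma$ and $L_2^\sigma$ have $2n+2$ rows of length $2n$. By Lemma \ref{prim}(a) there is a primitive row $(r,r')$ with
$$
rL_1^\sigma+r'L_2^\sigma=0.
$$
Multiply on the right by $A$ and use (\ref{L}). We get $[\,-r'X^\sigma\ \ \ rX^\sigma\,]\equiv0$. Thus $uX^\sigma\equiv0$ for both $u=r$ and $u=r'$.

For either choice of $u$, (\ref{L}) now gives $uL_1^\sigma A\equiv0$ and $uL_2^\sigma A\equiv0$. By STEP 2, $\theta$ divides $uL_1^\sigma$ and $uL_2^\sigma$. In particular it divides $u\Pi^\sigma$.

Let $M$ be a square submatrix of $\Pi^\sigma$ of order $n+1$. Then $\theta$ divides
$$
(uM)\,\hbox{adj}\,M=(\det M)\,u\qquad(u=r,\ r').
$$
Since $(r,r')$ is primitive, Lemma \ref{prim}(b) shows that $\theta$ divides $\det M$.

\medskip
STEP 4: {\it Proof of (\ref{goal}).}
By (\ref{trace}), STEP 3 and Lemma \ref{proj}, $\Pi$ is a constant orthogonal projection of rank $n$. Its diagonal blocks add up to $I$, so
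$$
\Pi=\begin{bmatrix}p&q\\q^*&I-p\end{bmatrix},\qquad
b_1=-\sqrt2\,q,\quad b_2=\sqrt2\,q^*,\quad b_3=2p-I,
$$
with $p=p^*$. The equation $\Pi^2=\Pi$ says that
\begin{equation}\label{pq}
pq=qp,\qquad qq^*=p-p^2=q^*q.
\end{equation}
Equality holds in (\ref{trace}), so the constant contraction $b$ satisfies $\tr(b^*b)=n$. Hence $b^*b=I$. From $aa^*+bb^*\le I$ we then get $b^*aa^*b\le0$, that is, $b^*a=0$. Multiplying (\ref{ab}) on the left by $b^*$ gives $b^*Y\equiv E/\sqrt2$. The two block columns of this congruence are
\begin{equation}\label{two}
p\Psi\equiv q^*\Phi,\qquad q\Psi\equiv(I-p)\Phi.
\end{equation}

Suppose that $pv=0$ for some $v\in\mathbb C^n$. By (\ref{pq}), $q^*v=0$. Multiplying the second congruence in (\ref{two}) by $v^*$ gives $v^*\Phi\equiv0$, so $v=0$ by (\ref{const}). Therefore $p$ is invertible, and $\Psi\equiv\Lambda\Phi$ with $\Lambda:=p^{-1}q^*$. This matrix is normal by (\ref{pq}).

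\medskip
STEP 5: {\it Passage to tuples.}
Suppose that $\mathbf T$ is hyponormal. Condition (i) holds by Lemma \ref{form}. For each $c\in\mathbb C^d$ the pair $(T_{\Phi_1},\sum c_jT_{\Phi_j})$ is hyponormal. By (\ref{goal}) there is a normal matrix $\Lambda(c)$ with $\sum c_j\Phi_j\equiv\Lambda(c)\Phi_1$. By (\ref{const}), no other constant matrix satisfies this congruence. Hence $\Lambda(c)=\sum c_j\Lambda_j$ is linear in $c$, and $\Lambda_1=I$. All linear combinations of the $\Lambda_j$ are normal, so the $\Lambda_j$ commute, as in Lemma \ref{form}. This proves (ii) and the uniqueness assertion.

It remains to show that, given (i) and (ii), hyponormality is equivalent to (iii). Write $H:=H_{\Phi_1}$. Since $H_{\Phi_j}=\Lambda_jH$ and $\Lambda_j^*\Lambda_i=\Lambda_i\Lambda_j^*$,
\begin{equation}\label{pos}
\mathcal C(x)=\sum_{i,j}\langle\Lambda_iHx_j,\Lambda_jHx_i\rangle=\Bigl\|\sum_j\Lambda_j^*Hx_j\Bigr\|^2.
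\end{equation}
Thus (\ref{Q}) becomes
\begin{equation}\label{GF}
[\mathbf T^*,\mathbf T]=H_G^*H_G-H_F^*H_F,
\end{equation}
where now $G:=[\,\Phi_1^*\ \cdots\ \Phi_d^*\,]$ and $F:=[\,\Lambda_1^*\Phi_1\ \cdots\ \Lambda_d^*\Phi_1\,]$. By Lemma \ref{lift}, this operator is positive if and only if $F\equiv KG$ for some contractive $K\in H^\infty_{M_n}$. That is condition (iii).
\end{proof}

\begin{rem}\label{example}
For matrix symbols the singularity hypothesis cannot be omitted, even if the symbols are rational. We construct a hyponormal pair for which $\mathcal C$ takes a negative value. By the computation (\ref{pos}), there are then no commuting normal constants $\Lambda_1,\Lambda_2$ and no symbol $\Omega$ with $\Phi_j\equiv\Lambda_j\Omega$ for $j=1,2$. So even this symmetric form of (ii) fails.

Let $U$ be the cyclic shift $e_k\mapsto e_{k+1}$ of the standard basis $e_0,\dots,e_5$ of $\mathbb C^6$. Let $R$ be the orthogonal projection onto the span of $e_2,\dots,e_5$. For $0<\epsilon<1$ put
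$$
N_1:=U+\tfrac12U^*,\qquad N_2:=U^2+U^{*2},\qquad
\Theta:=zR+(I-R),\qquad\chi:=\frac{z+\epsilon}{1+\epsilon z}.
$$
The symbols $\Phi_j:=\chi\,\Theta^*N_j\Theta$ are rational, normal and commuting, and
$$
\Phi_j\equiv\epsilon\,\overline z\,RN_j(I-R).
$$
Given $x_1,x_2\in H^2_{\mathbb C^6}$, write $(I-R)x_1(0)=s_0e_0+s_1e_1$ and $(I-R)x_2(0)=t_0e_0+t_1e_1$. We have
$$
RN_1e_0=\tfrac12e_5,\quad RN_1e_1=e_2,\quad RN_2e_0=e_2+e_4,\quad RN_2e_1=e_3+e_5,
$$
and therefore
$$
\mathcal C(x)=\epsilon^2\Bigl(\tfrac14|s_0|^2+|s_1|^2+2|t_0|^2+2|t_1|^2+2\re(t_1\overline{s_0})+\re(t_0\overline{s_1})\Bigr).
$$
This equals $-\epsilon^2$ when $s_0=2$, $t_1=-1$ and $s_1=t_0=0$.

To check hyponormality, put $u:=\sum_jN_j^*\Theta x_j\in H^2_{\mathbb C^6}$, so that $\sum_j\Phi_j^*x_j=\overline\chi\,\Theta^*u$. For $v\in\ran R$, the function $\overline\chi\,\Theta^*v=\overline{\chi z}\,v$ is orthogonal to $H^2_{\mathbb C^6}$ and has norm $\|v\|$. Its inner product with $\overline\chi\,\Theta^*u$ has modulus $|\langle u(0),v\rangle|$. Hence
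$$
\Bigl\|\sum_jH_{\Phi_j^*}x_j\Bigr\|^2\ge\|Ru(0)\|^2
=|\tfrac12s_1+t_0|^2+|t_1|^2+|t_0|^2+|s_0+t_1|^2.
$$
The right side is a positive definite form in $(s_0,s_1,t_0,t_1)$ that does not depend on $\epsilon$. It dominates $\mathcal C(x)$ when $\epsilon$ is small, and then $(T_{\Phi_1},T_{\Phi_2})$ is hyponormal by (\ref{Q}).
\end{rem}

For scalar symbols no such example exists, and the classification is complete.

\begin{cor}\label{scalar}
Let $\phi_1,\dots,\phi_d\in L^\infty$ and $\mathbf T=(T_{\phi_1},\dots,T_{\phi_d})$. If all the $\phi_j$ are analytic, then $\mathbf T$ is hyponormal. Otherwise, order the symbols so that $\phi_1\notin H^\infty$. Then $\mathbf T$ is hyponormal if and only if there is $k\in\mathcal E(\phi_1)$ whose inner factor $\omega$ satisfies
$$
\phi_j\in\mathbb C\,\phi_1+\mathcal H_{z\omega}\qquad(1\le j\le d).
$$
In particular, (\ref{rigid}) holds for every hyponormal pair $(T_\phi,T_\psi)$ with $\phi\notin H^\infty$.
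\end{cor}

\begin{proof}
If all symbols are analytic, then $\mathcal C=0$ in (\ref{Q}). Otherwise Theorem \ref{main} applies by Lemma \ref{cases}(a), and (i) is automatic. Condition (ii) says that $\psi_j:=\phi_j-\beta_j\phi_1\in H^\infty$ for some scalars $\beta_j$. For $j=1$, condition (iii) says that $k\in\mathcal E(\phi_1)$; note that $k\neq0$ because $\phi_1\notin H^\infty$. Given this, (iii) for the other indices reduces to $k\overline{\psi_j}\in H^\infty$.

The outer factor of $k$ multiplies $H^2$ onto a dense subspace. So $k\overline{\psi_j}\in H^\infty$ if and only if $\omega\overline{\psi_j}\in H^\infty$. For analytic $\psi_j$, this means that $\psi_j\in\mathcal H_{z\omega}$.
\end{proof}

The answer is especially simple for symbols that are not of bounded type.

\begin{cor}\label{nbt}
Suppose that $T_\phi$ is hyponormal and $\phi\in L^\infty$ is not of bounded type. Then $\mathcal E(\phi)$ has a single element $k$. If $\omega$ is its inner factor, then
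$$
\{\psi\in L^\infty:\ (T_\phi,T_\psi)\hbox{ is hyponormal}\}=\mathbb C\,\phi+(\mathcal H_{z\omega}\cap L^\infty),
$$
and any finitely many symbols from this linear space give a hyponormal tuple.
\end{cor}

\begin{proof}
The uniqueness of $k$ is known \cite{NT}. Indeed, two distinct elements $k,k'$ would give $(k-k')\overline\phi\in H^\infty$. Then $\overline\phi$ would be of bounded type, and so would $\phi\equiv k\overline\phi$. The remaining assertions follow from Corollary \ref{scalar}.
\end{proof}

For example, let $\phi=f+\lambda\overline f$, where $f\in H^\infty$, $\overline f$ is not of bounded type, and $0<|\lambda|<1$. The subnormal examples of Cowen and Long \cite{CoL} have this form. Here $k=\lambda$, so $(T_\phi,T_\psi)$ is hyponormal only when $\psi=\beta\phi+c$ for constants $\beta$ and $c$.

\section{Toeplitz tuples with finite rank self-commutators}

\noindent
Nakazi and Takahashi \cite[Theorem 10]{NT} proved that if $T_\phi$ is hyponormal and its self-commutator has finite rank $m$, then $\mathcal E(\phi)$ contains a Blaschke product of degree $m$. The matrix analogues of finite Blaschke products are the finite Blaschke--Potapov products. By \cite{Po}, these are exactly the rational inner functions $B\in H^\infty_{M_n}$. For such a function, $\det B$ is a finite Blaschke product and $\dim\mathcal H_B=\deg(\det B)$. Curto, Hwang and Lee proposed the following extension.

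\begin{con}\label{conj}(\cite[Conjecture 6.1]{CHL2})
{\it Let $\Phi\in L^\infty_{M_n}$. If $T_\Phi$ is hyponormal and $\rank\,[T_\Phi^*,T_\Phi]=m<\infty$, then $\mathcal E(\Phi)$ contains a finite Blaschke--Potapov product $B$ with $\deg(\det B)=m$.}
\end{con}

Abhinand, Curto and Prasad \cite{ACP} recently obtained partial results, for example for analytic symbols whose adjoints are of bounded type. Rank formulas for certain pairs with rational symbols appear in \cite[Chapter 9]{CHL3}. Formula (\ref{GF}) lets us treat single operators and tuples together. The tool is the ``lurking isometry'' method of interpolation theory (see \cite{AM}).

In the setting of Theorem \ref{main}, let $\mathcal E(\mathbf T)$ be the set of all $K$ satisfying (iii). For $d=1$ and an arbitrary symbol $\Phi_1$, put $\mathcal E(\mathbf T):=\mathcal E(\Phi_1)$.

\begin{thm}\label{rankthm}
Let $\mathbf T=(T_{\Phi_1},\dots,T_{\Phi_d})$ be hyponormal, with $\Phi_j\in L^\infty_{M_n}$. Assume that $d=1$ or that $\Phi_1$ is fully singular. Then $[\mathbf T^*,\mathbf T]$ has finite rank if and only if $\mathcal E(\mathbf T)$ contains a finite Blaschke--Potapov product. In that case
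$$
\rank\,[\mathbf T^*,\mathbf T]=\min\,\deg(\det B),
$$
where the minimum is over all such products $B\in\mathcal E(\mathbf T)$.
\end{thm}

\begin{proof}
In both cases (\ref{GF}) holds; for $d=1$ it is (\ref{Q}), with $F=\Phi_1$ and $G=\Phi_1^*$. The set $\mathcal E(\mathbf T)$ consists of the contractive analytic solutions of $F\equiv KG$. If $B\in\mathcal E(\mathbf T)$ is a finite Blaschke--Potapov product, then $I-T_{\widetilde B}T_{\widetilde B}^*$ is the projection onto $\mathcal H_{\widetilde B}$. So (\ref{defect}) gives
\begin{equation}\label{upper}
\rank\,[\mathbf T^*,\mathbf T]\le\deg(\det B).
\end{equation}

Conversely, suppose that the rank is $m<\infty$. Write $[\mathbf T^*,\mathbf T]=W^*W$ with $W:H^2_{\mathbb C^{nd}}\to\mathbb C^m$. Define
$$
gx:=(H_Gx)(0)=\widehat{Gx}(-1),\qquad fx:=(H_Fx)(0)=\widehat{Fx}(-1).
$$
Since $H_GS=S^*H_G$, we have $\|H_Gx\|^2-\|H_GSx\|^2=\|gx\|^2$, and likewise for $F$ and $f$. Thus (\ref{GF}) gives
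$$
\|WSx\|^2+\|gx\|^2=\|Wx\|^2+\|fx\|^2.
$$
Hence $(WSx,gx)\mapsto(Wx,fx)$ is a well-defined isometry between two subspaces of the finite-dimensional space $\mathbb C^m\oplus\mathbb C^n$. Extend it to a unitary matrix $\left[\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right]$ on that space, so that
\begin{equation}\label{sys}
Wx=\alpha WSx+\beta gx,\qquad fx=\gamma WSx+\delta gx.
\end{equation}
Put $B(z):=\delta+z\gamma(I-z\alpha)^{-1}\beta$. Unitarity gives
$$
I-B(z)^*B(z)=(1-|z|^2)\,\beta^*(I-\overline z\alpha^*)^{-1}(I-z\alpha)^{-1}\beta,
$$
so $B$ is rational and inner. Also,
$$
\det(I-z\alpha)\,\det B(z)=\det\begin{bmatrix}I-z\alpha&\beta\\-z\gamma&\delta\end{bmatrix}
$$
is a polynomial of degree at most $m$. Thus $\det B$ has at most $m$ zeros in $\mathbb D$, and $\deg(\det B)\le m$.

Iterating (\ref{sys}), we find
$$
fx=\delta gx+\sum_{j=1}^N\gamma\alpha^{j-1}\beta\,gS^jx+\gamma\alpha^NWS^{N+1}x.
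$$
The last term tends to $0$, because $\|\alpha\|\le1$, $S^Nx\to0$ weakly, and $W$ has finite rank. Since $gS^jx=\widehat{Gx}(-1-j)$, we obtain
$$
\widehat{Fx}(-1)=\sum_{j\ge0}\widehat B(j)\,\widehat{Gx}(-1-j)=\widehat{BGx}(-1)
\qquad(x\in H^2_{\mathbb C^{nd}}).
$$
Replacing $x$ by $S^lx$ for all $l\ge0$ shows that $H_F=H_{BG}$. So $B\in\mathcal E(\mathbf T)$, and (\ref{upper}) forces $\deg(\det B)=m$.
\end{proof}

\begin{cor}
Conjecture \ref{conj} is true.
\end{cor}

\begin{proof}
Take $d=1$ in Theorem \ref{rankthm}.
\end{proof}

For the pair in Remark \ref{example} the form $\mathcal C$ is indefinite, so condition (iii) has no direct counterpart. We do not know the smallest matrix size for which this can happen to a hyponormal pair. By Corollary \ref{scalar} and Remark \ref{example}, it lies between $2$ and $6$.

\end{document}
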